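# Sharp Erdős–Anning bounds on surfaces and in normed planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein proved that a set of diameter D with integer distances has O((g+1)D²) points on a complete Riemannian surface of Euler genus g, O(D^{4/3}) points on a convex surface, and O(D) points in a strictly convex normed plane. We prove the bound O((g+1)D) on all these surfaces. On convex surfaces, and on Riemannian surfaces of genus zero, the exact maximum for large D is 2D+2. For non-collinear sets in strictly convex normed planes, the maximum is 6(D/4π)^{2/3}+O(√D). Such sets also have size at most twice the perimeter of any triangle they contain.

## 1. Previous results and new results

An *integer distance set* is a set S whose pairwise distances are integers. We write n=|S| and let D≥1 be its diameter.

Anning and Erdős [1] proved that a non-collinear integer distance set in the Euclidean plane is finite. Erdős [7] showed that n=O(δ²) if S contains a non-degenerate triangle of diameter δ. Solymosi [15] proved n=O(D). Greenfeld, Iliopoulou and Peluse [8] proved n≤D^{O(1/log log D)} for non-collinear sets; see also [16]. These arguments are specific to Euclidean distance.

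Eppstein [5] extended the finiteness theorem to three classes of surfaces, and later to hyperbolic spaces of every dimension [6]. To my knowledge, his bounds are the best known for those three classes. He asked whether the first two below can be strengthened.

| Setting | Bound in [5] | This paper |
|---|---|---|
| Complete Riemannian surface of Euler genus g | O((g+1)D²) | O((g+1)D), and 2D+2g+3 for large D |
| Convex surface | O(D^{4/3}) | 2D+2 for large D (exact) |
| Strictly convex norm, S non-collinear | O(D) | 6(D/4π)^{2/3}+O(√D) (asymptotically exact) |
| Strictly convex norm, S contains a triangle of diameter δ | O(δ²) | 6δ (optimal order) |

Call a metric space (M,d) a *non-branching surface of Euler genus at most g* if it has these properties:

- M is a topological surface, and every compact subset of M embeds in a closed surface of Euler genus at most g.
- Any two points are joined by a shortest path.
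- If two shortest paths share a nontrivial initial segment, then one is an initial segment of the other.

This includes complete Riemannian surfaces of Euler genus at most g, orientable or not. With g=0 it includes strictly convex normed planes. It also includes convex surfaces and doubled planar convex sets, since shortest paths do not branch in Alexandrov spaces of nonnegative curvature [3, Chapter 10].

**Theorem 1.** Let S be an integer distance set of diameter D on a non-branching surface of Euler genus at most g.

(a) We have n ≤ 500(2g+1)D.

(b) There is D₀(g), depending only on g, such that n ≤ 2D+2g+3 whenever D≥D₀(g).

(c) If g=0 and D≥D₀(0), then n ≤ 2D+2. For every integer D≥1, some smooth convex surface contains an integer distance set of diameter D with 2D+2 points.

Parts (b) and (c) rest on a structure theorem.

**Theorem 2.** For every g and ε>0 there is a constant C with the following property. If S is as in Theorem 1 and n>CD^{6/7+ε}, then all but at most C(D/n)² points of S lie on one geodesic. This geodesic is the union of two shortest paths issuing from a point of S.

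**Theorem 3.** Consider non-collinear integer distance sets S in strictly convex normed planes.

(a) If a,b,c∈S are non-collinear, then n ≤ 2(d(a,b)+d(b,c)+d(c,a)). In particular n≤6δ, where δ is the diameter of this triangle. For every integer δ≥2 there is an example with n=δ+1.

(b) The maximum of n, over all such norms and all such sets of diameter D, is 6(D/(4π))^{2/3}+O(√D).

The extremal surfaces and norms depend on D or δ. The O(δ²) bound of [5] also counts points that have integer distances only to the three vertices. Theorem 3(a) uses all distances in S and makes no claim about that larger count.

## 2. Preliminaries

In Sections 2–5, M is a non-branching surface of Euler genus at most g. Theorem 1(a) need only be proved for finite sets, and it then shows that bounded integer distance sets are finite. So we take S finite. Let k be the largest number of points of S on one shortest path. Then k≤D+1.

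Write [a,b,c] if d(a,b)+d(b,c)=d(a,c). Concatenating shortest paths and applying non-branching gives two facts.

**(N1)** If [a,b,c] and b≠c, the shortest path from a to b is unique.

**(N2)** If a≠b, any finitely many points c satisfying [a,b,c] lie on one shortest path from a through b.

By (N1), two shortest paths intersect in a connected set or in exactly their two endpoints. Hence a finite union of shortest paths is a finite embedded graph.

For b≠c, say that x is *aligned with* {b,c} if |d(x,b)−d(x,c)|=d(b,c). By (N2), at most 2k points of S are aligned with a given pair.

**Lemma 4.** Suppose that b≠c, x≠y, x is not aligned with {b,c}, and

$$d(x,b)-d(x,c)=d(y,b)-d(y,c).$$

Then neither b nor c is aligned with {x,y}, and any shortest paths xb, by, yc, cx form a simple closed curve.

*Proof.* By (N2), no point p≠x satisfies both [x,p,b] and [x,p,c]. The same holds at y, which is also not aligned with {b,c}.

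If one of b,c were aligned with {x,y}, the equation would give either [x,y,b] and [x,y,c], or [y,x,b] and [y,x,c]. Both have just been excluded. So the hypotheses are symmetric in the two pairs, and the first observation holds at all four corners. In particular, adjacent sides meet only at their common corner.

If xb and yc meet at p, then

$$d(x,c)+d(y,b)\le d(x,p)+d(p,c)+d(y,p)+d(p,b)=d(x,b)+d(y,c).$$

Equality holds by hypothesis, so [x,p,c] and [y,p,b]. The first observation forces both p=x and p=y, a contradiction. The other pair of opposite sides is symmetric. ∎

The next lemma is Eppstein's K₃,q argument [5], in a form that allows the three sites to lie on a shortest path.

**Lemma 5.** Let a,b,c be distinct. Among the points x aligned with no pair from {a,b,c}, at most 2g+2 have prescribed values of d(x,a)−d(x,b) and d(x,b)−d(x,c).

*Proof.* Join q≥2 such points to a,b,c by shortest paths. Any two edges of K₃,q lie in a common 4-cycle, so Lemma 4 shows that the drawing is an embedding. Euler's inequality for bipartite graphs gives 3q≤2(q+3)−4+2g. ∎

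**Lemma 6.** Let a,b,c∈S be distinct, with [a,b,c]. The points of S aligned with some pair from {a,b,c} lie on two shortest paths issuing from b, one through a and one through c. The number of points of S aligned with no such pair is at most

$$(2g+2)(2d(a,b)-1)(2d(b,c)-1).$$

*Proof.* If [a,c,x], then [b,c,x]. If [a,b,x], then [b,x,c] or [b,c,x], by (N2). The path bc is unique by (N1). Hence all x∈S satisfying [a,b,x], [a,c,x] or [b,c,x] lie on one shortest path from b through c. The other three cases are symmetric.

For the remaining points, the two differences in Lemma 5 are integers of absolute value less than d(a,b) and d(b,c), respectively. ∎

## 3. The linear bound

Put Λ=81(2g+1).

**Proposition 7.** Let A,X⊂M be finite and disjoint, and let w≥1. Suppose that, for all distinct b,c∈A:

- the function x↦d(x,b)−d(x,c) takes at most w values on X;
- at most |X|/4 points of X are aligned with {b,c}.

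Then min(|A|,|X|)≤Λw.

The proof adapts the signed counting of intersection-reverse sequences due to Pinchasi and Radoičić [13] and Marcus and Tardos [12]. The device of splitting each order into two halves is due to Janzer, Janzer, Methuku and Tardos [9].

*Proof.* After discarding at most one point, it suffices to prove min(α,ξ)≤80(2g+1)w when α=|A| is positive and even and ξ=|X| is positive.

Fix a shortest path xb for every x∈X and b∈A. Embed their union in a closed surface Σ of Euler genus at most g. Choose a local orientation at each point of A∪X. Put e(x,b)=1 if transport along xb matches the two chosen orientations, and e(x,b)=−1 otherwise.

The paths leaving x order A cyclically; break ties between overlapping paths arbitrarily. Cut this cyclic order to get a linear order <ₓ, with first half Aₓ⁰ and second half Aₓ¹. For b≠c, put σₓ(b,c)=e(x,b) if b<ₓc, and σₓ(b,c)=−e(x,b) otherwise.

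*Wedges.* A *wedge* is a triple (b,x,c), with b,c∈A distinct and x∈X not aligned with {b,c}. Its *type* consists of b, c, the number d(x,b)−d(x,c), and the homotopy class in Σ of the path b→x→c with fixed endpoints.

When the first three data are fixed, these paths are internally disjoint arcs by Lemma 4. Suppose q≥2 of them are pairwise non-homotopic. Every disk face of their union has at least four sides, so 2−g≤2−q+q/2, that is, q≤2g. Thus there are at most (2g+1)wα² types.

*Bundles.* For each ordered pair of distinct x,y∈X, consider the points b∈A not aligned with {x,y}. Partition them according to d(b,x)−d(b,y) and the homotopy class of x→b→y. Call the parts *(x,y)-bundles*. The sizes of all bundles sum to at most ξ²α.

By Lemma 4, distinct b,c lie in one (x,y)-bundle exactly when (b,x,c) and (b,y,c) are wedges of the same type.

Fix an (x,y)-bundle Q. Its paths lift to internally disjoint arcs with common endpoints in the universal cover of Σ, which is a plane or a sphere. These arcs leave their two endpoints in opposite cyclic orders. The product e(x,b)e(y,b) is constant on Q, and it equals 1 exactly when the lifted orientations at the two endpoints agree.

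Let <′ be the reverse of the order at y if this product is 1, and the order at y otherwise. Then <ₓ and <′ induce the same cyclic order on Q. Moreover, σₓ(b,c)σ_y(b,c) is −1 when these two linear orders agree on b,c, and +1 when they disagree.

On any r-element subset of Q, the two linear orders differ by a cyclic shift, say by j places. The sum of σₓσ_y over its ordered pairs is therefore

$$4j(r-j)-r(r-1)=r-(r-2j)^2\le r.$$

Put Qᵢ=Q∩Aₓⁱ∩A_yⁱ for i=0,1. Suppose both sets are nonempty. A point of one set lies before or after all of the other set in each linear order. Hence j=0 on both Q₀ and Q₁. Whether or not both are nonempty, we obtain

$$\sum_{i=0}^1\ \sum_{\substack{b,c\in Q_i\\ b\ne c}}\sigma_x(b,c)\sigma_y(b,c)\le |Q|-2|Q_0||Q_1|. \tag{1}$$

*Counting.* For every type and each i∈{0,1}, sum σₓ(b,c) over the wedges of that type with b,c∈Aₓⁱ. Square these sums and add them. The diagonal terms contribute at most α²ξ. The off-diagonal terms are the left sides of (1), summed over all bundles. Since the total is nonnegative,

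$$2\sum_Q|Q_0||Q_1|\le \alpha^2\xi+\xi^2\alpha. \tag{2}$$

Call a wedge *split* if b∈Aₓ⁰ and c∈Aₓ¹. The number m of split wedges satisfies

$$\frac{\alpha^2\xi}{4}\ge m\ge\frac{\alpha^2\xi}{4}-\binom\alpha2\frac\xi4\ge\frac{\alpha^2\xi}{8}.$$

The number of ordered pairs of split wedges of equal type is m+Σ_Q|Q₀||Q₁|. Cauchy–Schwarz and (2) give

$$\frac{\alpha^2\xi^2}{64(2g+1)w}\le m+\sum_Q|Q_0||Q_1|\le\frac54\cdot\frac{\alpha^2\xi^2}{\min(\alpha,\xi)}.$$

Thus min(α,ξ)≤80(2g+1)w. ∎

**Proof of Theorem 1(a).** Split S into sets A and X of sizes ⌊n/2⌋ and ⌈n/2⌉. If |X|<8(D+1), then n<32D. Otherwise 2k≤|X|/4, and Proposition 7 applies with w=2D+1. It gives n≤2Λ(2D+1)+1≤500(2g+1)D. ∎

## 4. The structure theorem

**Proposition 8.** Fix g and 0<κ<1/6. If n is sufficiently large in terms of g and κ, and D≤n^{1+κ}, then k>n^{2/3}.

*Proof.* Suppose k≤n^{2/3}. Fix β with κ<β<1/6, and put t=⌊n^β⌋. Implied constants depend only on g, κ and β.

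We first route many shortest paths through the boundary of a disk. We then find points whose distance functions differ by nearly constant amounts along part of that boundary, in contradiction with Lemma 5.

### Step 1. Cutting to a disk

We use two standard results.

- *Tree–cotree decomposition* [4]. Let a graph be cellularly embedded in a closed surface of Euler genus g′. For every spanning tree T there is a set E of g′ further edges such that the complement of T∪E is an open disk.
- *Root-path separators* [11], in the form given in [17]. In a planar graph with a rooted spanning tree and nonnegative vertex weights, one can delete the vertices of three root paths so that each remaining component has at most half the total weight.

Choose a shortest path between every two points of S. Their union is a finite graph G with edge lengths at most D and with S among its vertices. It has a cellular embedding in a closed surface Σ of Euler genus at most g.

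Let T be a shortest-path tree of G rooted at a point of S. Every root path has length at most 2D. It contains at most k points of S, because its portion up to its last point of S is a shortest path in M.

Take E as above. Let H₀ consist of the root, E, and the root paths to the endpoints of E. This graph arises from T∪E by repeatedly deleting leaves, so its complement is an open disk. The same is true after adding further root paths.

Contracting H₀ to a point makes G planar. Apply the separator theorem with unit weights on S∖H₀, and add the resulting root paths to H₀. Add one more if needed to ensure that there is an edge. We obtain a subgraph H with these properties:

- Σ∖H is an open disk.
- H has total length O(D) and contains O(k)=o(n) points of S.
- Each component of G−V(H) contains at most n/2 points of S.

By grouping components, we get disjoint sets B,Y⊂S∖H, each of size at least n/5, such that every path in G from B to Y meets H.

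Cut Σ along H. The result is a closed disk whose boundary circle Z has length O(D). The graph G becomes a connected graph G′ in this disk, containing Z. For b,c∈B, let f_b be the distance from b in G′, and put φ_bc=f_b−f_c.

For b∈B and y∈Y, let the *mark* z(b,y)∈Z be the point where the chosen path from b to y first reaches the boundary. Write z for this mark and z̄ for its image in M. Then d(b,y)≥f_b(z)+d(z̄,y), while d(c,y)≤f_c(z)+d(z̄,y). Together with the same inequalities for b and c interchanged, this gives

$$\varphi_{bc}(z(b,y))\le d(b,y)-d(c,y)\le\varphi_{bc}(z(c,y)). \tag{3}$$

For distinct b,c∈B, choose a *peak* p(b,c)∈Z at which φ_bc attains its maximum on Z. Its minimum is then attained at p(c,b).

The function φ_bc is monotone on each arc between these two peaks. This is the familiar Monge property of planar distances. Indeed, otherwise there would be points z₁,z₂,z₃,z₄ in cyclic order with

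$$\max(\varphi_{bc}(z_1),\varphi_{bc}(z_3))<\min(\varphi_{bc}(z_2),\varphi_{bc}(z_4)).$$

Along a shortest path in G′ towards b, the function φ_bc does not increase. Along one towards c, it does not decrease. So the paths z₁→b→z₃ and z₂→c→z₄ would be disjoint, which is impossible in a disk.

### Step 2. Three claims about intervals

List all marks, all peaks, and n² equally spaced auxiliary points in their order around Z, starting anywhere. Coincident points get separate entries, in any order. The list has between n² and 3n² entries. An *interval* is a set of consecutive entries, and its *length* is their number.

The *width* of F⊂B on an interval I is

$$\max_{b,c\in F}\Big(\max_I\varphi_{bc}-\min_I\varphi_{bc}\Big).$$

Each f_b is 1-Lipschitz on Z. Because of the auxiliary points, B has width O(λD/n²) on any interval of length λ. Also, φ_bc is monotone on any interval containing neither of the entries p(b,c), p(c,b).

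Put N=⌊|Y|/t⌋. For each b∈B, divide the first tN of its marks z(b,·), in list order, into t successive *groups* of N marks. Call b the *owner* of these groups. The *span* of a group is the smallest interval containing it. Groups with the same owner have disjoint spans.

**Claim A.** If I contains 8t groups, then the set F of their owners has width greater than t on I.

The groups supply 8tN≥7|Y| distinct pairs (b,y). Discard (b,y) if y is aligned with {b,c} for some c∈F∖{b}. This removes at most (8t)²·2k=o(n) pairs, so at least 6|Y| remain.

A point y occurring in j remaining pairs is shared by at least j−2 triples of owners. Hence some triple of owners shares at least |Y|/(8t)³ points y. None of these points is aligned with a pair from that triple.

If the width were at most t, then (3) would confine each distance difference to at most t+1 integers. Lemma 5 would give |Y|/(8t)³≤(2g+2)(t+1)². This is false for large n, since 5β<1.

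**Claim B.** Suppose every member of F owns a group in I, the width of F on I is at most W, and Λ(2W+1)<N. Then, for each b∈F, at most Λ(2W+1) of the peaks p(b,c) with c∈F lie in I.

Let A be the set of these points c. Let X⊂Y correspond to a group of b in I. For c∈A and y∈X, both z(b,y) and p(b,c) lie in I. So (3) gives

$$\max_Z\varphi_{bc}-W\le d(b,y)-d(c,y)\le\max_Z\varphi_{bc}.$$

Thus, for c,c′∈A, the integer d(y,c)−d(y,c′) takes at most 2W+1 values on X. Also 2k≤N/4=|X|/4. Proposition 7 proves the claim.

**Claim C.** Suppose F has width at most θ|F| on I. Suppose at most h|F| peaks p(b,c) with b,c∈F lie in I, where h is a positive integer. Then some F′⊂F satisfies

$$\min(|F|,4h)\le|F'|\le16h,\qquad \operatorname{width}(F')\le8\theta|F'|\le128\theta h.$$

If |F|≤16h, take F′=F. Otherwise, call b,c adjacent if either of their two peaks lies in I. At least half the members of F have at most 4h neighbours.

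Sort those members by the increment of f_b from the first entry of I to the last. All these increments lie in a range of length at most θ|F|. We can form at least |F|/(32h) disjoint blocks of 8h consecutive members. In one block, the increments differ by at most 32hθ.

Let b₀ be the member of this block with least increment. Delete the neighbours of b₀, leaving a set F′ of at least 4h members. For c∈F′, the function f_c−f_{b₀} is monotone on I, with increment in [0,32hθ]. It is therefore nondecreasing. The difference of two such functions has oscillation at most 32hθ≤8θ|F′|. This proves the claim.

### Step 3. Iteration

Put λ₀=⌈n log²n⌉. Assign to each group the least number λ=2ⁱλ₀, with i≥0, that is at least the length of its span. Some value λ=O(n²) is assigned to Ω(nt/log n) groups.

There are O(n²/λ) intervals of length at most 2λ such that each of these spans lies in one of them. So one such interval I contains

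$$\Omega\!\left(\frac{t\lambda}{n\log n}\right)$$

of these groups. In particular, it contains Ω(t log n) of them. All widths below are taken on I.

If λ=λ₀, then B has width O(n^κ log²n)<t, contradicting Claim A.

Otherwise these spans have length greater than λ/2, so at most four of the groups have the same owner. Their set of owners F₀ satisfies

$$|F_0|=\Omega\!\left(\frac{t\lambda}{n\log n}\right),\qquad |F_0|\ge 8t,\qquad
\frac{\operatorname{width}(F_0)}{|F_0|}=O\!\left(\frac{D\log n}{nt}\right).$$

Put η=(β−κ)/3 and θ=n^{−2η}. For large n, the last ratio is at most θ.

The interval I contains at most 2λ peaks. Hence Claim C applies with an integer h=Θ(N log n), which exceeds 2t. It gives F₁⊂F₀ with |F₁|≥8t, whose width W₁ satisfies

$$W_1\le8\theta|F_1|,\qquad W_1=O(\theta N\log n)=o(N).$$

Now let 1≤i≤⌈1/η⌉. Suppose Fᵢ⊂F₁ has at least 8t members and has width Wᵢ≤8ⁱθ|Fᵢ|. Claim A gives Wᵢ>t. Since Wᵢ≤W₁=o(N), Claim B lets us apply Claim C with h=⌈Λ(2Wᵢ+1)⌉≥2t. We get Fᵢ₊₁⊂Fᵢ with at least 8t members and

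$$W_{i+1}\le8^{i+1}\theta|F_{i+1}|\le128\cdot8^i\theta h\le n^{-\eta}W_i.$$

The last inequality holds for large n because i is bounded.

After ⌈1/η⌉ steps, we have at least 8t owners of groups in I whose width is at most W₁/n≤1. This contradicts Claim A. ∎

**Proof of Theorem 2.** Choose 0<κ<1/6 with 1/(1+κ)≤6/7+ε. If C is large enough, Proposition 8 applies and gives k>n^{2/3}.

Among k points of S on a shortest path, some three consecutive points a,b,c satisfy d(a,c)≤2D/(k−2). By Lemma 6, all but O((D/k)²) points of S lie on two shortest paths from b. Their union is a geodesic because [a,b,c].

Since (D/k)²≤n^{2κ+2/3}=o(n), one of these paths contains at least n/3 points. Hence k≥n/3, and the number of exceptions is O((D/n)²). ∎

## 5. The exact maximum

Call a,b,c∈S a *unit triple* if d(a,b)=d(b,c)=1 and d(a,c)=2.

**Proof of Theorem 1(b).** Suppose n≥2D+3 and D is large. By Theorem 2, some shortest path starting in S contains at least D−O_g(1) points of S. They occupy positions in {0,…,D}, so they include a unit triple. Lemma 6 applied to this triple gives n≤(2D+1)+(2g+2). ∎

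**Proof of Theorem 1(c).** For the example, take a prolate spheroid whose equator has length 2D+1 and whose poles are at distance D from the equator. It exists because D>(2D+1)/4. Compressing the axis to obtain a round sphere fixes the equator and does not increase lengths. So the shorter equatorial arcs are shortest paths. Now take 2D+1 equally spaced points on the equator, together with one pole.

For the upper bound, it remains to exclude n=2D+3 when g=0 and D is large.

*A closed geodesic.* As above, S contains a unit triple. For every unit triple a,b,c, the count from Lemma 6 must be an equality. Thus the two paths from b contain points of S at all distances 1,…,D, and these 2D points are distinct. Each of the two remaining points is equidistant from a,b,c.

Apply this repeatedly to the adjacent unit triples. By non-branching, the paths fit together into a geodesic γ:ℝ→M with the following properties, for every integer i.

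- The point sᵢ=γ(i) belongs to S, and γ restricted to [i,i+D] is a shortest path.
- The *window* s_{i−D},…,s_{i+D} consists of distinct points.
- Each of the two points of S outside this window is equidistant from s_{i−1}, sᵢ, s_{i+1}.

Suppose sᵢ=sⱼ. For some r∈{1,2,3}, the point s_{j+r} lies in the window about i. Its distance from sᵢ is r, so it equals s_{i±r}. By (N1) and non-branching, γ(j+u)=γ(i±u) for all u. The minus sign would violate local injectivity at (i+j)/2. Hence j−i is a period of γ.

As S is finite, γ has a least positive integer period P, and s₀,…,s_{P−1} are distinct. We have 2D+1≤P≤2D+3. The listed properties imply

$$d(s_i,s_j)=\min\big(D,\ \text{the cyclic distance of } i,j \text{ modulo } P\big). \tag{4}$$

Call the other 2D+3−P points of S *poles*. Each pole is equidistant from all the sᵢ. No pole lies on γ, since every point of γ is within 1/2 of some sᵢ.

*Paths meeting γ.* We need the following observation.

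(∗) Suppose a shortest path between p,q∈S has an interior point u=γ(v). Then either this path follows γ through parameter v, with both endpoints at integer parameters, or [p,sᵢ,q] holds for some sᵢ∉{p,q}.

This is clear if v is an integer. Otherwise let i be an integer nearest to v. Then

$$d(p,s_i)+d(s_i,q)\le d(p,q)+2d(u,s_i)\le d(p,q)+1.$$

Equality in the first step would give [sᵢ,u,p] and [sᵢ,u,q]. By (N2), this contradicts the fact that u lies strictly between p and q. So the inequality is strict, and integrality gives [p,sᵢ,q]. If sᵢ is p or q, then (N1) and non-branching force the path to follow γ. This proves (∗).

Applying (∗) to the unit arcs of γ shows that γ traces a simple closed curve. Embed it, together with the finitely many paths used below, in the sphere. It bounds two disks. By (∗), the interior of a shortest path from a pole to any sᵢ avoids γ.

*Case P=2D+1.* There are two poles x,y. By Lemma 4, their paths to s₀,s₁,s₂ form an embedded K₂,₃. If x and y lay in the same disk, adding a vertex in the other disk would give a planar K₃,₃. So they lie in different disks.

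A shortest path xy therefore meets γ. By (∗), d(x,s₀)+d(y,s₀)=d(x,y)≤D. We may assume d(x,s₀)≤D/2. Then both [s₀,x,s_D] and [s₀,x,s_{−D}] hold. By (N2), s_D=s_{−D}, a contradiction.

*Case P≥2D+2.* For each i modulo P, choose a shortest path eᵢ from sᵢ to s_{i+D+1}. It has length D, so it does not follow γ. No sⱼ lies strictly between its endpoints, since (4) would then bound their cyclic distance by D. By (∗), the interior of eᵢ lies in one open disk.

All four distances between {sᵢ,s_{i+1}} and {s_{i+D+1},s_{i+D+2}} equal D. So eᵢ and eᵢ₊₁ are disjoint, by Lemma 4. Their endpoints interleave on γ, so they lie in different disks. Thus P is even, which gives P=2D+2.

There is then one pole x. Choose eᵢ in the disk containing x. The points s_{i−1},s_{i+1} separate the endpoints of eᵢ, so one of the shortest paths from x to s_{i±1} meets eᵢ. But x and s_{i+D+1} are each equidistant from s_{i−1},sᵢ,s_{i+1}. Lemma 4 shows that both paths avoid eᵢ, a contradiction. ∎

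## 6. Normed planes

This section proves Theorem 3. Again it suffices to consider finite sets.

### Cells of lines

Every norm on ℝ² has the form ‖v‖=∫|⟨u,v⟩|dμ(u), for a finite even measure μ on the unit circle. Equivalently, every centrally symmetric planar convex body is a zonoid [14, §3.5]. Give the lines {x:⟨u,x⟩=r} the measure ν=dμ(u)dr. This yields Crofton's formula

$$d(p,q)=\nu\{\text{lines separating }p\text{ from }q\}.$$

The lines through a given point have measure zero. For a strictly convex norm, every nonempty open set of lines has positive measure: if μ vanished on an open arc, the norm would be linear on a sector.

The points of S correspond to n lines in the dual projective plane, not all concurrent. These divide that plane into convex polygonal *cells*. Each cell consists of the lines inducing one particular partition of S. Call the cell containing the line at infinity *outer*. It corresponds to the trivial partition.

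**Lemma 9.** Every non-outer cell with at most four sides has measure at least 1/2.

*Proof.* The cell is also a cell of the arrangement formed by its bounding lines. So it consists of all lines inducing a certain nontrivial partition of three or four points of S. Write ν(U|V) for the measure of the lines separating U from V. For three points,

$$\nu(a|bc)=\tfrac12\big(d(a,b)+d(a,c)-d(b,c)\big)\in\tfrac12\mathbb Z.$$

For four points a,b,c,e, we have ν(a|bce)+ν(ae|bc)=ν(a|bc). Thus the measure of any 1+3 partition plus that of any 2+2 partition lies in ½ℤ. By Radon's theorem, one of these seven partitions is induced by no line. Hence all seven measures lie in ½ℤ. The cell has positive measure, so the lemma follows. ∎

### Upper bounds

Fix non-collinear a,b,c∈S. Their dual lines form four triangles. Insert the other dual lines one at a time. Splitting a cell increases the number of cells by one and the total number of sides by at most four. Within each triangle, the final cells therefore average fewer than four sides. Every cell has at least three sides, so at least half have at most four.

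Each inserted line meets the interiors of at least two of the four triangles. Hence the three non-outer triangles contain at least n cells altogether. Their total measure is half the perimeter of abc. Lemma 9 gives

$$\frac n4\le\frac{d(a,b)+d(b,c)+d(c,a)}2,$$

which is the upper bound in (a).

For (b), take a triangle of maximum area with vertices in S. The triangle having these vertices as its side midpoints contains S and has perimeter at most 6D. So the non-outer cells have total measure at most 3D. By Lemma 9 and the side count above, there are O(D) cells.

Euler's formula shows that the dual arrangement has more cells than vertices. Thus S determines O(D) lines. Beck's theorem [2] states that n points, with at most k on any line, determine Ω(n(n−k)) lines. Taking k to be the largest number of collinear points, we get

$$n-k=O(\sqrt D). \tag{5}$$

It remains to bound k, for which we use Jarník's lattice-chain argument [10]. Give the k collinear points integer arclength coordinates x₁<…<x_k. Let fᵢ be their distances from a point of S off the line. By strict convexity, the slopes

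$$\frac{f_{i+1}-f_i}{x_{i+1}-x_i}$$

are strictly increasing rational numbers in (−1,1). Their reduced denominators sum to at most D.

By the standard estimates for Euler's totient function, there are 6Q²/π²+O(Q log Q) reduced fractions in (−1,1) with denominator at most Q. Their denominators sum to 4Q³/π²+O(Q² log Q). Taking the smallest denominators first gives

$$k\le6\left(\frac D{4\pi}\right)^{2/3}+O(D^{1/3}\log D).$$

Together with (5), this is the upper bound in (b).

### Constructions

Consider a finite chain of points (xᵢ,fᵢ), with the xᵢ increasing and fᵢ>|xᵢ|, whose successive slopes increase strictly within (−1,1). There is a differentiable strictly convex function f through these points, with f(x)>|x| and f(x)/|x|→1 as |x|→∞. To construct it, choose derivatives at the vertices that strictly interlace the slopes, interpolate close to the chain, and let the derivative approach ±1 sufficiently quickly beyond its ends.

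Define

$$\|(x,y)\|=|y|f(x/y)\quad(y\ne0),\qquad \|(x,0)\|=|x|.$$

Every tangent line x↦ux+v of f has |u|<1 and v>0. So the displayed function is the supremum of |ux+vy| over these tangents, and it is a norm. It is strictly convex, because a segment in its unit circle would make f affine on an interval.

If all fᵢ and all xᵢ−xⱼ are integers, the origin and the points (xᵢ,1) form a non-collinear integer distance set for this norm.

For (a), start the chain at (0,δ) and use the steps (j,j−1) for j=1,…,δ−1. Each step decreases fᵢ−xᵢ by one, so this quantity stays positive. We get δ+1 points, including a triangle with sides δ,δ,1.

For (b), take the largest Q for which the denominator sum above is at most D. For each reduced fraction p/q∈(−1,1) with q≤Q, use the step (q,p), in order of slope. The chain is symmetric and has horizontal extent at most D. Centre it at x=0 with both ends at height D. Then |xᵢ|<fᵢ≤D. The resulting set has diameter D and 6(D/(4π))^{2/3}+O(D^{1/3} log D) points. This completes the proof of Theorem 3. ∎

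**What remains open.** I do not claim that the exponent 6/7 in Theorem 2, or the dependence on g in Theorem 1, is optimal. I also do not know whether a bound linear in δ, as in Theorem 3(a), holds on all non-branching surfaces of fixed genus.
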